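\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{ass}{Assumption}
\theoremstyle{remark}
\newtheorem*{rems*}{Remarks}
\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ip}[2]{\left\langle #1,\,#2\right\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\def\e{\mathrm e}\def\im{\mathrm i}\def\di{\mathrm d}\def\1{\mathsf 1}
\def\Z{\mathbb Z}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbb P}
\def\Hi{\mathcal H}\def\D{\mathcal D}\def\T{\mathcal T}\def\J{\mathcal J}\def\I{\mathcal I}
\def\Re{\operatorname{Re}}\def\Dom{\operatorname{Dom}}\def\eps{\varepsilon}

\begin{document}
\title{Quantum diffusion in Markov potentials without a spectral gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

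\begin{abstract}
We study a tight-binding Schr\"odinger equation whose potential is an interacting particle system plus an arbitrary bounded stationary background. Examples are the symmetric and asymmetric exclusion processes and the Glauber and Kawasaki dynamics at any temperature. Earlier proofs of diffusion in a Markov potential require a spectral gap for the noise. We assume no gap, no sector condition and no rate of mixing. In every dimension and at every non-zero coupling, we prove a central limit theorem for the mean square amplitude, with a positive definite Green--Kubo matrix, and diffusive scaling for all position moments.
\end{abstract}
\maketitle

\section{Introduction}

A wave on a lattice is expected to spread diffusively when its potential fluctuates in time. The fluctuations destroy the phase relations between different sites, and what remains is the motion of a classical density. In this picture the fluctuations need only be present everywhere. There is no evident reason why the medium should also forget its past quickly.

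The known proofs do rest on such forgetting. They concern the \emph{Markov Anderson model}
\begin{equation}\label{eq:MSE}
\im\partial_t\psi_t(x)=K\psi_t(x)+v_x(\omega_t)\psi_t(x),\qquad x\in\Z^d,
\end{equation}
in which $K$ is a hopping operator and $\omega_t$ is a stationary Markov process. After work of Pillet \cite{P} and Tcheremchantsev \cite{T}, Kang and Schenker \cite{KS} proved for normalized $\psi_0$ that
\begin{equation}\label{eq:diffusion}
\sum_x\e^{\im k\cdot x/\sqrt\tau}\,\E|\psi_{\tau t}(x)|^2\ \xrightarrow{\tau\to\infty}\ \e^{-\frac t2k\cdot Dk}
\end{equation}
with $D$ positive definite. Musselman and Schenker \cite{MS} continued this limit to complex $k$ and deduced
\begin{equation}\label{eq:scaling}
\sum_x|x|^p\,\E|\psi_t(x)|^2\asymp t^{p/2},\qquad p>0.
\end{equation}
Static random and periodic potentials were added to the noise in \cite{S,STZ}. All of these proofs of diffusion assume that the generator of $\omega_t$ is sectorial and has a \emph{spectral gap}, so that correlations decay exponentially in time. For a particle coupled to a quantum field, power law decay was handled by De Roeck and Fr\"ohlich \cite{DF} and by De Roeck and Kupiainen \cite{DK}. Those results need weak coupling, a large mass, time-integrable correlations and $d\ge3$.

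A medium with a conservation law, or at a critical point, has no gap. The simplest instance is a potential created by a gas of diffusing particles. Its correlations decay like $t^{-d/2}$, which is not integrable for $d\le2$. Two things then go wrong. The slow modes of the medium make it impossible to treat diffusion as the perturbation of an isolated eigenvalue. Moreover, the gas has arbitrarily large empty regions, in which the wave feels no noise at all.

Here we prove eqs.~\eqref{eq:diffusion} and \eqref{eq:scaling} for such media, in all dimensions and at all non-zero couplings. To our knowledge this is the first proof of diffusion for eq.~\eqref{eq:MSE} without a gap.

The central idea comes from \cite{KS,MS}. On an augmented Hilbert space the averaged evolution is a contraction semigroup, and the off-diagonal blocks of its generator pass the dissipation of the noise on to the wave, with no smallness condition. In those papers the dissipation comes from the gap and produces a gap. We use instead a single local move of the medium, and obtain a coercive estimate with a weight that degenerates in the empty regions (Lemma \ref{lem:coercive}). This estimate controls a corrector, which replaces the perturbed eigenvector. Modifying the norm by a bounded operator is a device from hypocoercivity \cite{V,DMS}, and resolvent correctors go back to Kipnis and Varadhan \cite{KV}. Weighted gradient bounds and sublinearity of correctors are familiar from homogenization in degenerate media; see for instance \cite{ACDS}.

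\section{Formulation of the results}

\subsection{Three examples}
In each example $K$ may be the nearest neighbor hopping operator, and $v_x=g\eta_x$ with $g\ne0$, where $\eta_t$ is a stationary process on $\{0,1\}^{\Z^d}$.
\begin{enumerate}
\item \emph{Symmetric exclusion.} The initial law is Bernoulli with density in $(0,1)$, and neighboring sites exchange their values at rate one.
\item \emph{Asymmetric exclusion.} The initial law is the same. A particle jumps from $x$ to an empty neighbor $x+e$ at rate $p(e)$, where $p(e)+p(-e)>0$ for every unit vector $e$. The totally asymmetric process is included.
\item \emph{Stochastic Ising models.} The initial law is the plus state of the Ising model at any positive temperature, including the critical one. The dynamics is of Glauber or Kawasaki type, with positive local rates in detailed balance.
\end{enumerate}
To each of these potentials one may add any independent, bounded, stationary and ergodic field on $\Z^d\times\R$. This may be a static Anderson or quasi-periodic potential, a periodic drive with random phase, or a non-Markovian field whose correlations decay arbitrarily slowly.

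\subsection{Assumptions}
Throughout, $|x|$ is the $\ell^1$ norm on $\R^d$, and $e$ denotes one of the $2d$ unit vectors of $\Z^d$.

\begin{ass}[Hopping]
$K\psi(x)=\sum_\zeta h(\zeta)\psi(x-\zeta)$, where $h(-\zeta)=\overline{h(\zeta)}$ and $h(0)=0$. The support $Z$ of $h$ is finite and contains every unit vector.
\end{ass}

\begin{ass}[State of the medium]
$\mu$ is a Gibbs measure on $\{0,1\}^{\Z^d}$ for a translation invariant interaction of finite range. It is invariant and mixing under the shifts $(\sigma_x\eta)_y=\eta_{x+y}$.
\end{ass}

Any translation invariant extremal Gibbs measure qualifies. A function of $\eta$ is \emph{local} if it depends on finitely many coordinates. We need two consequences of the Gibbs property. First, given all other sites, each value of $\eta_x$ has conditional probability at least some $p_0>0$. Second, if $T$ flips one site or transposes two sites, then $\int F\circ T\,\di\mu=\int\varrho_TF\,\di\mu$ with a local function $\varrho_T$ that is bounded uniformly in $T$. In particular
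\begin{equation}\label{eq:FE}
\int|F\circ T|\,\di\mu\le C\int|F|\,\di\mu .
\end{equation}

An \emph{exchange} is a transposition of two neighboring sites. Let $\T$ be the set of all exchanges, or the set of all flips, or the union of the two. Write $\nabla_TF=F\circ T-F$.

\begin{ass}[Dynamics of the medium]\label{ass:dyn}
The process $\eta_t$ has initial law $\mu$ and performs each move $T\in\T$ at a local, translation covariant rate $c_T(\eta)\ge0$. With $c_T^*=\varrho_T\,(c_T\circ T)$, the following hold.
\begin{enumerate}
\item \emph{Stationarity}: $\int F\sum_Tc_T\nabla_TG\,\di\mu=\int G\sum_Tc_T^*\nabla_TF\,\di\mu$ for local $F,G$.
\item \emph{Non-degeneracy}: $c_T(\eta)+c^*_T(\eta)>0$ whenever $T\eta\ne\eta$.
\end{enumerate}
\end{ass}

The first condition says that $\mu$ is invariant and that the time-reversed process has rates $c^*_T$. Under detailed balance it holds with $c^*=c$. In the second example it holds with $c^*$ obtained by replacing $p(e)$ by $p(-e)$.

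\begin{ass}[Potential]
A standard probability space $(\Xi,\nu)$ carries measure preserving shifts $\sigma_x$, $x\in\Z^d$, and a measurable measure preserving flow $\vartheta_t$. Together they form an ergodic action of $\Z^d\times\R$. For $\omega=(\eta,\xi)$,
\[
v_x(\omega)=g\eta_x+W(\sigma_x\xi),
\]
where $g\in\R\setminus\{0\}$ and $W$ is real, bounded and measurable. Finally $\omega_t=(\eta_t,\vartheta_t\xi)$, where $\xi$ has law $\nu$ and is independent of $(\eta_t)$.
\end{ass}

Thus $\omega_t$ is a stationary Markov process on $\Omega=\{0,1\}^{\Z^d}\times\Xi$ with invariant law $\P=\mu\times\nu$. Shifts act on both components of $\omega$, and moves act on $\eta$ only. We write $\E$ for expectation with respect to $\P$ or to the process.

\subsection{Results}
Let $\psi_t=U_t\psi_0$ solve eq.~\eqref{eq:MSE}, and set
\[
M_t(k;\psi_0)=\sum_x\e^{\im k\cdot x}\,\E|\psi_t(x)|^2,\qquad k\in\R^d.
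\]
Assumptions 1--4 are in force from now on.

\begin{thm}[Diffusive limit]\label{thm:CF}
There is a positive definite matrix $D$ such that, for all $\psi_0\in\ell^2(\Z^d)$, $k\in\R^d$ and $t>0$,
\[
\lim_{\tau\to\infty}M_{\tau t}\big(k/\sqrt\tau;\psi_0\big)=\norm{\psi_0}_{\ell^2}^2\,\e^{-\frac t2k\cdot Dk}.
\]
The matrix $D$ is given by the Green--Kubo formula \eqref{eq:GK}, and the limit in that formula exists.
\end{thm}

\begin{thm}[Moment bounds]\label{thm:mom}
Suppose $\sum_x|x|^n|\psi_0(x)|<\infty$ for every $n$. Then for every $p>0$ there is $C_p$ such that
\[
\sum_x|x|^p\,\E|\psi_t(x)|^2\le C_p(1+t)^{p/2},\qquad t\ge0.
\]
\end{thm}

\begin{cor}[Central limit theorem with all moments]
Let $\psi_0$ be as in Theorem \ref{thm:mom}, and let $F:\R^d\to\R$ be continuous and polynomially bounded. Then
\[
\lim_{t\to\infty}\sum_xF\Big(\frac x{\sqrt t}\Big)\E|\psi_t(x)|^2=\norm{\psi_0}^2_{\ell^2}\int_{\R^d}F(y)\,\frac{\e^{-\frac12y\cdot D^{-1}y}}{\sqrt{(2\pi)^d\det D}}\,\di y .
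\]
In particular, eq.~\eqref{eq:scaling} holds if $\psi_0\neq0$.
\end{cor}

\begin{proof}
Theorem \ref{thm:CF} and L\'evy's continuity theorem give weak convergence of the rescaled measures. Theorem \ref{thm:mom} shows that $F$ is uniformly integrable with respect to them.
\end{proof}

\begin{rems*}
1) As in \cite{KS,MS}, the results concern the averaged amplitude. 2) We do not obtain the convergence at complex $k$ that \cite{MS} proves in the presence of a gap. Our class of processes also does not contain every process treated there.
\end{rems*}

\subsection{Organization}
In \S\ref{sec:FKP} we pass to the augmented space. The two basic estimates are stated in \S\ref{sec:coercive}, and the corrector is constructed in \S\ref{sec:corrector}. Theorems \ref{thm:CF} and \ref{thm:mom} are proved in \S\ref{sec:proof} and \S\ref{sec:moments}. The proofs of the basic estimates are in Appendices \ref{app:voids} and \ref{app:coercive}.

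\subsection*{Notation}
For a function $F$ on $\Omega$ with values in a Hilbert space, $|F|$ is the pointwise norm, $\norm F_p=(\E|F|^p)^{1/p}$ and $\norm F=\norm F_2$. The pairing $\ip FG=\E(\overline F\cdot G)$ is also used between $L^1$ and $L^\infty$. For a kernel $\gamma$ on $\Z^d$ put
\[
\gamma*F=\sum_z\gamma(z)\,F\circ\sigma_z,\qquad\check\gamma(z)=\gamma(-z),
\]
so that $\E(G\;\gamma*F)=\E(F\;\check\gamma*G)$. We write $a\lesssim b$ for $a\le Cb$. Constants never depend on the parameters $k,\eps,\lambda,R$, nor on the time horizon $\tau$ of \S\ref{sec:moments}.

\section{The Feynman--Kac--Pillet formula and a uniform bound}\label{sec:FKP}

Define $B$ on $L^2(\Omega)$ by $\e^{-tB}F=\E\big(F(\omega_0)\mid\omega_t=\cdot\,\big)$. Let $A$ be the skew-adjoint generator of $F\mapsto F\circ\vartheta_t$. Let $\mathcal C$ be the span of the products $F_1(\eta)F_2(\xi)$ with $F_1$ local and $F_2\in\Dom A$. Local functions are a core for a particle system with local rates \cite[\S I.3, \S IV.4]{L}. Hence $\mathcal C$ is a core for $B$ and for $B^\dagger$, and on $\mathcal C$
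\[
B=-\sum_{T\in\T}c_T^*\nabla_T+A,\qquad B^\dagger=-\sum_{T\in\T}c_T\nabla_T-A .
\]
Both operators commute with the shifts.

Let $\T_+$ consist of $\T$ together with all exchanges, and define the shift invariant form
\[
\D(F)=\sum_{T\in\T_+}\norm{\nabla_TF}^2 .
\]
For $F\in\mathcal C$ we have $\Re\ip F{BF}=\frac14\sum_{T\in\T}\E\big((c_T+c_T^*)|\nabla_TF|^2\big)$. An exchange that changes $\eta$ acts as two flips. So Assumption \ref{ass:dyn} and eq.~\eqref{eq:FE} give
\begin{equation}\label{eq:dirichlet}
\D(F)\lesssim\Re\ip F{BF}\lesssim\D(F).
\end{equation}
This extends to $\Dom B$ by closure. The same holds for $B^\dagger$.

The augmented space is $\Hi=L^2(\Omega;\ell^2(\Z^d))$. We write $\1$ for the constant function with value $\delta_0$. Put $S_\zeta\phi(x,\omega)=\phi(x-\zeta,\sigma_\zeta\omega)$ and
\[
\widehat K_k\phi=K\phi-\sum_\zeta h(\zeta)\e^{-\im k\cdot\zeta}S_\zeta\phi,\qquad
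\widehat V\phi(x)=(v_x-v_0)\phi(x),\qquad
L_k=\im\widehat K_k+\im\widehat V+B .
\]
The operators $\widehat K_k$ and $\widehat V$ are bounded and self-adjoint. Therefore $\e^{-tL_k}$ is a contraction semigroup, and $L_0\1=L_0^\dagger\1=0$.

The first identity in the next lemma is the formula of \cite{P,KS}. We repeat its derivation because we also need the bound in $L^\infty$.

\begin{lem}\label{lem:FKP}
Let $\psi_0$ be finitely supported, $u_0(x)=\sum_z\e^{\im k\cdot z}\psi_0(x+z)\overline{\psi_0(z)}$, and $u_t=\e^{-tL_k}u_0$. Then
\[
M_t(k;\psi_0)=\ip\1{u_t},\qquad\norm{u_t}_\infty\le\norm{\psi_0}_{\ell^1}^2 .
\]
If $\psi_0=\delta_0$, then $u_t=\E\big(U_t\e^{-\im k\cdot X}U_t^\dagger\delta_0\mid\omega_t\big)$, where $X$ is the position operator.
\end{lem}

\begin{proof}
Let $a_0$ be the operator with kernel $\sum_z\e^{\im k\cdot z}\psi_0(x+z)\overline{\psi_0(y+z)}$. By Schur's test its norm is at most $\norm{\psi_0}_{\ell^1}^2$. The same bound holds for $a_t(\omega)=\E(U_ta_0U_t^\dagger\mid\omega_t=\omega)$. With $H=K+v$, the Schr\"odinger equation and the Markov property give, entry by entry,
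\[
a_t=a_0-\im\int_0^t\e^{-(t-s)B}[H,a_s]\,\di s .
\]
Translation covariance gives $a_t(x+z,y+z;\omega)=\e^{-\im k\cdot z}a_t(x,y;\sigma_z\omega)$. It follows that $[H,a_s]\delta_0=(\widehat K_k+\widehat V)(a_s\delta_0)$. So $a_t\delta_0$ satisfies Duhamel's equation for $\e^{-tL_k}u_0$, and $u_t=a_t\delta_0$. Finally,
\[
\E\,a_t(0,0)=\sum_z\e^{\im k\cdot z}\,\E\big|(U_t\psi_0(\cdot+z))(0)\big|^2=M_t(k;\psi_0).
\]
For $\psi_0=\delta_0$ we have $a_0=\e^{-\im k\cdot X}$.
\end{proof}

\section{Weighted coercivity of the generators}\label{sec:coercive}

The size of the constant region around the origin is measured by
\[
\ell(\eta)=\min\{|y|:\eta_y\ne\eta_0\},\qquad w=\ell^{\,d+2},\qquad I=1_{\{\ell=1\}} .
\]
Fix a smooth function $\kappa\ge0$ supported in $\{|y|\le1\}$, with $\kappa(0)>0$. For $R\ge1$ let $\kappa_R(z)$ be $\kappa(z/R)$ normalized to have sum one over $\Z^d$. Fix $C_0\ge1$ such that $\kappa_R\le C_0/R$ for all $R\geq1$. We call a kernel $\gamma$ \emph{admissible at scale $R$} if
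\[
0\le\gamma\le C_0/R,\qquad\sum_z\gamma(z)\le1,\qquad\gamma(z)=0\text{ for }|z|>R .
\]

\begin{lem}[Constant regions]\label{lem:voids}
\leavevmode
\begin{enumerate}
\item $\ell\circ\sigma_z\le\ell+|z|$ and $\P(\ell>n)\le(1-p_0)^n$.
\item $\norm{w^{-1/2}F}\lesssim\norm{IF}+\D(F)^{1/2}$ for every Hilbert space valued $F\in L^2$.
\item There is $w_*<\infty$ such that $\P(\gamma*w>w_*)\le C_nR^{-n}$ for every $n$ and every $\gamma$ admissible at scale $R$.
\end{enumerate}
\end{lem}

By part 1, $w$ has all moments. H\"older's inequality then gives
\begin{equation}\label{eq:holder}
\norm F_1\le\norm F_{3/2}\lesssim\norm{w^{-1/2}F}.
\end{equation}

Every $\phi\in\Hi$ splits into a \emph{diagonal part} $f$ and an \emph{off-diagonal part} $\alpha$:
\[
\phi=f\delta_0+\alpha,\qquad\alpha(0,\omega)=0 .
\]
The \emph{gradient} of $f$ at wave vector $k$ is $\beta=(\beta_\zeta)_{\zeta\in Z}$, where $\beta_\zeta=f-\e^{-\im k\cdot\zeta}f\circ\sigma_\zeta$. With this notation
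\begin{equation}\label{eq:block}
\widehat K_k(f\delta_0)=\sum_{\zeta\in Z}h(\zeta)\beta_\zeta\,\delta_\zeta,\qquad\widehat V(f\delta_0)=0 .
\end{equation}
The quantity that the dissipation controls is the seminorm
\[
[\phi]_k^2=\norm{w^{-1/2}\alpha}^2+\norm{w^{-1/2}\beta}^2+\D(\phi).
\]

\begin{lem}[Weighted coercivity]\label{lem:coercive}
There are a constant $\Lambda$ and self-adjoint operators $Q_k$ on $\Hi$, with $\norm{Q_k}\le\Lambda/2$ and $\norm{Q_k\phi}\lesssim[\phi]_k$, such that
\begin{align}
[\phi]_k^2&\le\Re\ip{(\Lambda+Q_k)\phi}{L_k\phi},&&\phi\in\Dom B,\label{eq:coer1}\\
[\phi]_k^2&\le\Re\ip{(\Lambda-Q_k)\phi}{L_k^\dagger\phi},&&\phi\in\Dom B^\dagger.\label{eq:coer2}
\end{align}
\end{lem}

This takes the place of the gap in the spectrum of $L_0$ that is used in \cite{KS,MS}. It has two immediate consequences.

\begin{lem}\label{lem:cons}
\leavevmode
\begin{enumerate}
\item The function $u_t$ of Lemma \ref{lem:FKP} satisfies $\int_0^\infty[u_t]_k^2\,\di t\lesssim\norm{u_0}^2$.
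\item The range of $L_0^\dagger$ is dense in $\{\1\}^\perp$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $u_0$ does not depend on $\omega$, it lies in $\Dom B$. By eq.~\eqref{eq:coer1}, the derivative of the non-negative quantity $\ip{u_t}{(\Lambda+Q_k)u_t}$ is at most $-2[u_t]_k^2$. This proves part 1.

For part 2 we show that $\ker L_0$ is spanned by $\1$. If $L_0\phi=0$, then $[\phi]_0=0$. Hence $\phi=f\delta_0$ with $f$ invariant under all shifts. Because $\mu$ is mixing, $f$ depends on $\xi$ alone. The equation $Bf=0$ then says that $f$ is invariant under the flow. By ergodicity it is constant.
\end{proof}

\section{The corrector}\label{sec:corrector}

Fix $\theta\in\R^d$ with $|\theta|=1$. For $0<\eps\le1$ we expand
\begin{equation}\label{eq:expand}
L_{\eps\theta}^\dagger=L_0^\dagger+\eps\J+\eps^2\J_\eps,\qquad\J=\sum_{\zeta\in Z}(\theta\cdot\zeta)h(\zeta)S_\zeta .
\end{equation}
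Here $\J_\eps$ is a linear combination of the $S_\zeta$, $\zeta\in Z$, with coefficients bounded uniformly in $\eps$. Note that $\J^\dagger=-\J$. Define
\[
J=J_\theta=\J\1=\sum_\zeta(\theta\cdot\zeta)h(\zeta)\delta_\zeta,\qquad\chi_\lambda=(\lambda+L_0^\dagger)^{-1}J,\qquad0<\lambda\le1 .
\]
Let $f_\lambda$, $\alpha_\lambda$ and $\beta_\lambda$ be the diagonal part, the off-diagonal part and the gradient at $k=0$ of $\chi_\lambda$. Put
\[
q_\lambda=\Re\ip{\chi_\lambda}J=\lambda\norm{\chi_\lambda}^2+\Re\ip{\chi_\lambda}{B^\dagger\chi_\lambda}.
\]

\begin{lem}\label{lem:corr}
We have $[\chi_\lambda]_0\lesssim1$, $q_\lambda\lesssim1$ and $\liminf_{\lambda\downarrow0}q_\lambda>0$.
\end{lem}

\begin{proof}
Fix $\lambda$, and apply eq.~\eqref{eq:coer2} with $k=\eps\theta$ to $\Phi=\1-\eps\chi_\lambda$. By eq.~\eqref{eq:expand}, $L_k^\dagger\Phi=\eps\lambda\chi_\lambda+O(\eps^2)$ in $\Hi$, where the error may depend on $\lambda$. Also
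\[
\Re\ip\Phi{L_k^\dagger\Phi}=\Re\ip\Phi{B^\dagger\Phi}\le\eps^2q_\lambda,\qquad
\norm{Q_k\Phi}\lesssim[\1]_k+\eps\norm{\chi_\lambda}\lesssim\eps(1+\norm{\chi_\lambda}).
\]
The gradient of the diagonal part of $\Phi$ is $\eps(\im\theta\cdot\zeta-\beta_{\lambda,\zeta})+O(\eps^2)$. Divide by $\eps^2$ and let $\eps\to0$. Since $\lambda\norm{\chi_\lambda}^2\le q_\lambda$, we obtain
\[
n_\lambda^2:=\norm{w^{-1/2}\alpha_\lambda}^2+\sum_{\zeta\in Z}\norm{w^{-1/2}(\beta_{\lambda,\zeta}-\im\theta\cdot\zeta)}^2+\D(\chi_\lambda)\lesssim q_\lambda+\lambda .
\]
The vector $J$ is off-diagonal, so $q_\lambda\lesssim\norm{\alpha_\lambda}_1\lesssim n_\lambda$ by eq.~\eqref{eq:holder}. Hence $n_\lambda\lesssim1$, which gives both upper bounds. On the other hand $\E\beta_{\lambda,e}=0$, so eq.~\eqref{eq:holder} gives $|\theta\cdot e|\lesssim n_\lambda$ for every unit vector $e$. Thus $1\lesssim q_\lambda+\lambda$.
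\end{proof}

By Lemma \ref{lem:corr}, every sequence $\lambda\to0$ has a subsequence along which $(\alpha_\lambda,\beta_\lambda)$ converges weakly in $L^2(w^{-1}\di\P)$. Fix such a subsequence, and call the limit $(\alpha,\beta)$.

We have no uniform bound on $f_\lambda$ itself, so we subtract its average on a large scale $R$. For each $y\in\Z^d$ fix a shortest lattice path from $0$ to $y$. Let $\gamma_{R,e}(z)$ be the total $\kappa_R$-weight of those $y$ whose path contains the step from $z$ to $z+e$. Then $\gamma_{R,e}/R$ is admissible at scale $R$. Define
\[
\Gamma_R\beta=\sum_e\gamma_{R,e}*\beta_e .
\]
By telescoping,
\begin{equation}\label{eq:telescope}
\Gamma_R\beta=f-\kappa_R*f\qquad\text{whenever }\beta_e=f-f\circ\sigma_e\text{ for all }e .
\end{equation}

The error terms below will be paired with $u_t$. For this we can use either the weighted bound of Lemma \ref{lem:cons} or the uniform bound of Lemma \ref{lem:FKP}. The following norm on scalar functions combines the two:
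\[
\norm F_{(R)}=\inf\big\{\norm{w^{1/2}F_1}+R\norm{F_2}_1\ :\ F=F_1+F_2\big\}.
\]
Note that $\norm F_1\le\norm F_{(R)}\lesssim\norm F_\infty$. Also $\norm{F\circ\sigma_\zeta}_{(R)}\lesssim\norm F_{(R)}$ for $\zeta\in Z$, by part 1 of Lemma \ref{lem:voids}.

\begin{lem}\label{lem:sublinear}
For $\zeta\in Z$ and $F\in L^1(\Omega)$, as $R\to\infty$,
\[
\norm{\kappa_R*\beta_\zeta}_{(R)}\to0,\qquad
R^{-1}\norm{\Gamma_R\beta}_{(R)}\to0,\qquad
R\norm{\kappa_R*(F-F\circ\sigma_\zeta)}_1\to0 .
\]
\end{lem}

\begin{proof}
We first show that, for $\gamma$ admissible at scale $R$,
\begin{equation}\label{eq:avg}
\norm{\gamma*G}_{(R)}\lesssim\norm{w^{-1/2}G}.
\end{equation}
Let $E=\{\gamma*w\le w_*\}$ and $E'=\{\check\gamma*w\le w_*\}$. Take
\[
F_1=1_E\;\gamma*(1_{E'}G),\qquad F_2=1_{E^c}\;\gamma*(1_{E'}G)+\gamma*(1_{E'^c}G).
\]
By the Cauchy--Schwarz inequality, $|F_1|^2\le w_*\;\gamma*(1_{E'}w^{-1}|G|^2)$. Therefore
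\[
\E(w|F_1|^2)\le w_*\,\E\big(1_{E'}w^{-1}|G|^2\;\check\gamma*w\big)\le w_*^2\norm{w^{-1/2}G}^2 .
\]
By H\"older's inequality, eq.~\eqref{eq:holder} and part 3 of Lemma \ref{lem:voids},
\[
\norm{F_2}_1\le\norm G_{3/2}\big(\P(E^c)^{1/3}+\P(E'^c)^{1/3}\big)\lesssim R^{-1}\norm{w^{-1/2}G}.
\]
This proves eq.~\eqref{eq:avg}.

Gradients of $L^2$ functions form a linear subspace of $L^2(w^{-1}\di\P)$, and $\beta$ lies in its weak closure. Hence $\beta$ is a norm limit of such gradients, and therefore of gradients of bounded functions. By eq.~\eqref{eq:avg}, it suffices to prove the first two limits when $\beta$ is the gradient of a bounded function $f$. In that case $\kappa_R*\beta_\zeta$ and $R^{-1}\Gamma_R\beta$ are $O(\norm f_\infty/R)$ in $L^\infty$. Here we used $\sum_z|\kappa_R(z)-\kappa_R(z-\zeta)|\lesssim1/R$ and eq.~\eqref{eq:telescope}.

The maps $F\mapsto R\,\kappa_R*(F-F\circ\sigma_\zeta)$ are uniformly bounded on $L^1$. They annihilate shift invariant functions. On functions $F=G-G\circ\sigma_e$ they are $O(1/R)$, because the second differences of $\kappa_R$ have $\ell^1$ norm $O(R^{-2})$. By the mean ergodic theorem, functions of these two kinds span a dense subspace of $L^1$. The third limit follows.
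\end{proof}

We can now define the approximate corrector and its defect:
\begin{align*}
\phi_R&=\alpha+(\Gamma_R\beta)\,\delta_0,\\
r_R&=-\im\sum_\zeta h(\zeta)(\kappa_R*\beta_\zeta)\,\delta_\zeta+\im\sum_\zeta h(\zeta)\;\kappa_R*\big(\alpha(-\zeta)-\alpha(-\zeta)\circ\sigma_\zeta\big)\,\delta_0 .
\end{align*}
Both lie in $L^1(\Omega;\ell^2)$. Let $\phi_{R,\lambda}$ and $r_{R,\lambda}$ be the same expressions formed from $(\alpha_\lambda,\beta_\lambda)$. By eq.~\eqref{eq:telescope},
\[
\phi_{R,\lambda}=\chi_\lambda-(\kappa_R*f_\lambda)\delta_0\in\Dom B^\dagger .
\]
The component at $x=0$ of $(\lambda+L_0^\dagger)\chi_\lambda=J$ reads
\[
(\lambda+B^\dagger)f_\lambda=\im\sum_\zeta h(\zeta)\big(\alpha_\lambda(-\zeta)-\alpha_\lambda(-\zeta)\circ\sigma_\zeta\big).
\]
Convolve this with $\kappa_R$ and use eq.~\eqref{eq:block}. The result is $(\lambda+L_0^\dagger)\big((\kappa_R*f_\lambda)\delta_0\big)=r_{R,\lambda}$, and so
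\begin{equation}\label{eq:defect}
(\lambda+L_0^\dagger)\phi_{R,\lambda}=J-r_{R,\lambda}.
\end{equation}

\section{Convergence of the characteristic function --- Proof of Theorem \ref{thm:CF}}\label{sec:proof}

By unitarity, $|M_t(k;\psi)-M_t(k;\psi')|\le\norm{\psi-\psi'}(\norm\psi+\norm{\psi'})$. We may therefore assume that $\psi_0$ is finitely supported and normalized. Fix $t_0>0$. In this section constants may depend on $\psi_0$ and $t_0$, and all estimates are uniform in $t\in[0,t_0]$.

Let $k=\eps\theta$ and $R=1/\eps$, and let $u_s$ be as in Lemma \ref{lem:FKP}. Set
\[
m_\eps(t)=\ip\1{u_{t/\eps^2}}=M_{t/\eps^2}(\eps\theta;\psi_0),\qquad\I(F)=\int_0^{t/\eps^2}\ip F{u_s}\di s .
\]
For $F\in L^1(\Omega;\ell^2)$, scalar $G$ and $\zeta\ne0$, we have
\begin{equation}\label{eq:twobounds}
|\I(F)|\lesssim\eps^{-2}\norm F_1,\qquad|\I(G\delta_\zeta)|\lesssim\eps^{-1}\norm G_{(R)}.
\end{equation}
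The first bound follows from Lemma \ref{lem:FKP}. For the second, write $G=G_1+G_2$. Apply the first bound to $G_2$. For $G_1$ use $|\ip{G_1\delta_\zeta}{u_s}|\le\norm{w^{1/2}G_1}[u_s]_k$, the Cauchy--Schwarz inequality in $s$, and Lemma \ref{lem:cons}.

By eqs.~\eqref{eq:expand} and \eqref{eq:defect},
\[
L_k^\dagger(\1-\eps\phi_{R,\lambda})=\eps r_{R,\lambda}+\eps\lambda\phi_{R,\lambda}+\eps^2\J_\eps\1-\eps^2\J\phi_{R,\lambda}-\eps^3\J_\eps\phi_{R,\lambda}.
\]
Pair this with $u_s$ and integrate in $s$. Then let $\lambda\to0$ along the chosen subsequence, keeping $\eps$ fixed. We have $\lambda\norm{\phi_{R,\lambda}}\lesssim\lambda\norm{\chi_\lambda}\lesssim\lambda^{1/2}$. All other terms that depend on $\lambda$ are linear functionals of $(\alpha_\lambda,\beta_\lambda)$. They are continuous on $L^1$ because $u_s$ is bounded, hence on $L^2(w^{-1}\di\P)$. We obtain
\begin{equation}\label{eq:main}
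\ip{\1-\eps\phi_R}{u_{t/\eps^2}-u_0}=-\eps\I(r_R)-\eps^2\I(\J_\eps\1)+\eps^2\I(\J\phi_R)+\eps^3\I(\J_\eps\phi_R).
\end{equation}

Now let $\eps\to0$. We use eq.~\eqref{eq:twobounds} and Lemma \ref{lem:sublinear} term by term.
\begin{enumerate}
\item We have $\eps\norm{\phi_R}_1\le\eps\norm\alpha_1+R^{-1}\norm{\Gamma_R\beta}_{(R)}\to0$. So the left side of eq.~\eqref{eq:main} is $m_\eps(t)-1+o(1)$, and the last term on the right is $o(1)$.
\item We have $\eps\I(r_R)\to0$. For the off-diagonal part of $r_R$ this follows from the first limit in Lemma \ref{lem:sublinear}, and for the diagonal part from the third.
\item The vector $\J_\eps\1$ is bounded and off-diagonal, so $\eps^2\I(\J_\eps\1)=O(\eps)$.
\item The vector $\J\big((\Gamma_R\beta)\delta_0\big)$ is a linear combination of the off-diagonal vectors $\big((\Gamma_R\beta)\circ\sigma_\zeta\big)\delta_\zeta$. Its contribution to $\eps^2\I(\J\phi_R)$ is therefore $O\big(R^{-1}\norm{\Gamma_R\beta}_{(R)}\big)=o(1)$.
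\end{enumerate}
Only $\eps^2\I(\J\alpha)$ remains. We claim that for every fixed $F\in L^1(\Omega;\ell^2)$,
\begin{equation}\label{eq:ergodic}
\eps^2\I(F)=\ip F\1\int_0^tm_\eps(s)\,\di s+o(1).
\end{equation}
Both sides are continuous in $\norm F_1$, uniformly in $\eps$. By part 2 of Lemma \ref{lem:cons}, it therefore suffices to check the claim for $F=\1$, where it is exact, and for $F=L_0^\dagger G$. In the second case $\ip F\1=0$ and $\norm{F-L_k^\dagger G}\lesssim\eps\norm G$. Hence
\[
\eps^2\I(F)=\eps^2\ip G{u_0-u_{t/\eps^2}}+O(\eps\norm G)\to0 .
\]
This proves eq.~\eqref{eq:ergodic}.

Since $\J^\dagger=-\J$, we have $\ip{\J\alpha}\1=-q$, where $q:=\ip\alpha J$. Altogether
\[
m_\eps(t)=1-q\int_0^tm_\eps(s)\,\di s+o(1),
\]
and Gr\"onwall's lemma gives $m_\eps(t)\to\e^{-qt}$ uniformly on $[0,t_0]$.

The function $m_\eps$ does not depend on the subsequence chosen in \S\ref{sec:corrector}, so neither does $q$. Since $J$ is off-diagonal, it follows that the full limit $q(\theta)=\lim_{\lambda\downarrow0}\ip{\chi_\lambda}{J_\theta}$ exists. As $J_\theta$ and $\chi_\lambda$ are linear in $\theta$, it is the restriction of a quadratic form to $|\theta|=1$. It is real, because $q(-\theta)=q(\theta)$ while $M_t(-k;\psi_0)=\overline{M_t(k;\psi_0)}$. It is positive by Lemma \ref{lem:corr}. Thus
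\begin{equation}\label{eq:GK}
\theta\cdot D\theta=2\lim_{\lambda\downarrow0}\ip{J_\theta}{(\lambda+L_0)^{-1}J_\theta}
\end{equation}
defines a positive definite symmetric matrix $D$. For the wave vector $k\ne0$ in the statement of the theorem, take $\theta=k/|k|$ and $\eps=|k|/\sqrt\tau$. The case $k=0$ is trivial. \qed

\section{Higher moments --- Proof of Theorem \ref{thm:mom}}\label{sec:moments}

We estimate the derivatives of $u_t$ in $k$ at $k=0$. The weight in Lemma \ref{lem:coercive} could cost logarithmic factors here. The next lemma shows that it does not.

\begin{lem}\label{lem:unweight}
For every $n$ there is $C_n$ such that, for $\tau\ge1$ and $\phi\in L^\infty(\Omega;\ell^2)$,
\[
\norm{w^{1/2}\phi}\le C_n\big(\norm\phi+\tau^{1/2}[\phi]_0+\tau^{-n}\norm\phi_\infty\big).
\]
\end{lem}

\begin{proof}
Let $R=\tau^{1/(d+6)}$, and let $f,\alpha,\beta$ be the parts of $\phi$ at $k=0$. Splitting according to whether $w\le R$, and using part 1 of Lemma \ref{lem:voids}, we find for any $F$ and any $N$ that
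\begin{equation}\label{eq:split}
\norm{w^{1/2}F}\le R\norm{w^{-1/2}F}+C_NR^{-N}\norm F_\infty .
\end{equation}
This gives the required bound for $\alpha$. Next write $f=\kappa_R*f+\Gamma_R\beta$. By Jensen's inequality and part 3 of Lemma \ref{lem:voids},
\[
\E\big(w|\kappa_R*f|^2\big)\le\E\big(|f|^2\;\check\kappa_R*w\big)\le w_*\norm f^2+C_NR^{-N}\norm f_\infty^2 .
\]
For $|z|\le R$ we have $w\circ\sigma_z\le(2R)^{d+2}w$. Hence $\norm{w^{1/2}\Gamma_R\beta}\lesssim R^{1+(d+2)/2}\norm{w^{1/2}\beta}$. Now apply eq.~\eqref{eq:split} to $\beta$, and note that $R^{2+(d+2)/2}=\tau^{1/2}$.
\end{proof}

Take first $\psi_0=\delta_0$, so that $u_0=\1$. Let
\[
u_t^{(j)}=\partial_\eps^j\,\e^{-tL_{\eps\theta}}\1\,\big|_{\eps=0}.
\]
The bounded operator $L_{\eps\theta}-L_0$ is entire in $\eps$. So $u^{(j)}_t$ is continuous in the graph norm of $B$, and for $j\ge1$ it solves
\begin{equation}\label{eq:hierarchy}
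\partial_tu^{(j)}_t+L_0u^{(j)}_t=\sum_{i<j}\sum_{\zeta\in Z}b_{ij\zeta}\,S_\zeta u_t^{(i)},\qquad u_0^{(j)}=0,
\end{equation}
with constant coefficients $b_{ij\zeta}$.

By Lemma \ref{lem:FKP}, $u_t^{(j)}=\E\big(U_t(-\im\theta\cdot X)^jU_t^\dagger\delta_0\mid\omega_t\big)$. The finite group velocity bound \cite[Lemma 2]{MS} states that $\sum_x\e^{|x|}|(U_t^\dagger\delta_0)(x)|\le\e^{Ct}$, with $C$ depending only on $h$. Together with unitarity it gives
\begin{equation}\label{eq:ballistic}
\norm{u_t^{(j)}}_\infty\le C_j(1+t)^j .
\end{equation}

For $\zeta\in Z$, the diagonal part of $S_\zeta\phi'$ involves only the off-diagonal part of $\phi'$. We split $\phi$ into its two parts and use $\norm{Q_0\phi}\lesssim[\phi]_0$ and $w\circ\sigma_\zeta\asymp w$. This gives
\begin{equation}\label{eq:source}
|\ip{(\Lambda+Q_0)\phi}{S_\zeta\phi'}|\lesssim[\phi]_0\norm{w^{1/2}\phi'}+\norm{w^{1/2}\phi}\,[\phi']_0 .
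\end{equation}

Fix $\tau\ge1$, and define the finite numbers $P_j\ge1$ by
\[
P_j^2=1+\sup_{t\le\tau}\norm{u_t^{(j)}}^2+\int_0^\tau[u_t^{(j)}]_0^2\,\di t .
\]
Lemma \ref{lem:unweight} with $n=j$ and eq.~\eqref{eq:ballistic} show that
\[
\int_0^\tau\norm{w^{1/2}u_t^{(j)}}^2\di t\le C_j\,\tau P_j^2 .
\]
Pair eq.~\eqref{eq:hierarchy} with $(\Lambda+Q_0)u_t^{(j)}$ and integrate in time. By eqs.~\eqref{eq:coer1} and \eqref{eq:source} and the Cauchy--Schwarz inequality,
\[
P_j^2\le C_j\Big(1+\tau^{1/2}P_j\sum_{i<j}P_i\Big).
\]
Since $u^{(0)}_t=\1$, we have $P_0=\sqrt2$. By induction $P_j\le C_j\tau^{j/2}$. Therefore, for $t\le\tau$,
\[
\sum_x(\theta\cdot x)^{2n}\,\E|U_t\delta_0(x)|^2=\big|\ip\1{u_t^{(2n)}}\big|\le C_n\tau^n .
\]
Taking $\tau=1+t$ and letting $\theta$ run over the coordinate directions proves the theorem for $\psi_0=\delta_0$ and even $p$.

For general $\psi_0$, Minkowski's inequality and translation invariance give
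\[
\Big(\E\norm{|X|^nU_t\psi_0}_{\ell^2}^2\Big)^{1/2}\le C_n\sum_y|\psi_0(y)|\big(|y|^n+(1+t)^{n/2}\big).
\]
The remaining values of $p$ follow from H\"older's inequality. \qed

\appendix

\section{Constant regions and the proof of Lemma \ref{lem:voids}}\label{app:voids}

\emph{Part 1.} Let $|y|=\ell$ and $\eta_y\ne\eta_0$. One of $\eta_0,\eta_y$ differs from $\eta_z$, so $\ell\circ\sigma_z\le\ell+|z|$. If $\ell>n$, then $\eta_e,\eta_{2e},\dots,\eta_{ne}$ all equal $\eta_0$. This has probability at most $(1-p_0)^n$.

\emph{Part 2.} This is a moving particle argument, of the kind used in hydrodynamic limits \cite{KL}. For $|y|=n$, let $E_y=\{\ell=n,\ \eta_y\ne\eta_0\}$. Fix a lattice path $y_1,\dots,y_n=y$ with $|y_j|=j$. Let $\pi_j$ be the transposition of $y$ and $y_j$, so that $\pi_n$ is the identity. Let $T_j$ be the exchange of $y_{j-1}$ and $y_j$.

On $E_y$ we have $\eta_{y_j}=\eta_0$ for $j<n$. Hence $\pi_{j-1}\eta=T_j\pi_j\eta$ and $\ell(\pi_1\eta)=1$. So on $E_y$,
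\[
|F|\le|IF|\circ\pi_1+\sum_{j=2}^n|\nabla_{T_j}F|\circ\pi_j .
\]
By eq.~\eqref{eq:FE} and the Cauchy--Schwarz inequality, $\norm{1_{E_y}F}^2\lesssim\norm{IF}^2+n\D(F)$. There are $O(n^{d-1})$ sites with $|y|=n$. Thus
\[
\norm{1_{\{\ell=n\}}F}^2\lesssim n^d\big(\norm{IF}^2+\D(F)\big).
\]
Multiply by $n^{-d-2}$ and sum over $n$.

\emph{Part 3.} Let $\ell_a=\min\{|y|:\eta_y=a\}$ for $a=0,1$. Then $w\le\ell_0^{d+2}+\ell_1^{d+2}$, and by symmetry it suffices to treat $\ell_1$. This function is decreasing in $\eta$, and $\mu$ stochastically dominates the Bernoulli measure of density $p_0$. We may therefore assume that $\eta$ has that Bernoulli law.

Let $N=1+\lceil\log^2R\rceil$. Outside an event of probability $O(R^d(1-p_0)^N)$, we have $\ell_1\circ\sigma_z\le N$ for all $|z|\le R$. There $\gamma*\ell_1^{d+2}$ equals
\[
Y=\gamma*\min(\ell_1,N)^{d+2}.
\]
The mean of $Y$ is bounded by a constant. Changing $\eta_y$ changes $Y$ by at most $b_y=N^{d+2}\sum_{|z-y|\le N}\gamma(z)$. Admissibility gives $\max_yb_y\lesssim N^{2d+2}/R$ and $\sum_yb_y\lesssim N^{2d+2}$. By the bounded differences inequality \cite{M},
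\[
\P(Y>\E Y+1)\le\exp\Big(-2\Big/\sum_yb_y^2\Big)\le\exp\big(-cR/N^{4d+4}\big).
\]
Both probabilities are $O(R^{-n})$ for every $n$. \qed

\section{A product estimate and the proof of Lemma \ref{lem:coercive}}\label{app:coercive}

Write $\tn F=\norm{IF}+\D(F)^{1/2}$. Parts 1 and 2 of Lemma \ref{lem:voids} give, for each fixed $z$,
\begin{equation}\label{eq:shift}
\norm{I\,(F\circ\sigma_z)}\le C_z\norm{w^{-1/2}F}\le C_z'\tn F .
\end{equation}
We will never estimate $\ip F{BG}$ by itself, which would require a sector condition. The generator enters only through the following symmetric combination.

\begin{lem}\label{lem:product}
Let $s$ be a real local function of $\eta$ that vanishes outside $\{\ell=1\}$. For $F,G$ with finitely many components, all in $\mathcal C$,
\[
|\ip{sBF}G+\ip{sF}{BG}|\le C_s\,\tn F\,\tn G .
\]
The same holds for $B^\dagger$.
\end{lem}

\begin{proof}
The operator $A$ is skew-adjoint and commutes with multiplication by $s$, so it does not contribute. By stationarity, $\sum_T\E\big(c_T^*\nabla_T(s\overline F\cdot G)\big)=0$. Expanding the difference of the product gives
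\[
\ip{sBF}G+\ip{sF}{BG}=\sum_{T\in\T}\E\Big(c_T^*\Big[s\,\nabla_T\overline F\cdot\nabla_TG+(\nabla_Ts)\,(\overline F\cdot G)\circ T\Big]\Big).
\]
The first terms sum to $O\big(\D(F)^{1/2}\D(G)^{1/2}\big)$. The second terms vanish for all but finitely many $T$, and $|\nabla_Ts|\le C_s(I+I\circ T)$. It remains to note that $\norm{I\,(F\circ T)}\le\tn F$ and, by eq.~\eqref{eq:FE}, $\norm{(IF)\circ T}\lesssim\tn F$. For $B^\dagger$, replace $c^*$ by $c$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:coercive}]
Let $T_e$ be the exchange of the sites $0$ and $e$. Write $\nabla_e=\nabla_{T_e}$ and $s_e=\eta_e-\eta_0$. Then $s_e$ vanishes outside $\{\ell=1\}$, and $\sum_es_e^2\ge I$. Define bounded operators $N_1,N_2$ on $\Hi$ by
\[
\ip\phi{N_1\phi'}=\frac\im g\sum_e\ip{s_e\alpha}{\nabla_e\alpha'},\qquad
\ip\phi{N_2\phi'}=-\im\sum_{\zeta\in Z}\ip{I\,h(\zeta)\beta_\zeta}{\alpha'(\zeta)} .
\]
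Here $\alpha,\beta$ are the parts of $\phi$, and $\alpha'$ is the off-diagonal part of $\phi'$. Put
\[
a=\norm{I\alpha},\qquad b=\norm{I\beta},\qquad\delta=\D(\phi)^{1/2}.
\]
From the definitions,
\begin{equation}\label{eq:Nbounds}
\norm{N_1\phi}\lesssim\delta,\qquad\norm{N_1^\dagger\phi}+\norm{N_2\phi}\lesssim a,\qquad\norm{N_2^\dagger\phi}\lesssim b .
\end{equation}
Since $\D$ is shift invariant, $\D(\alpha)+\D(\beta)+\D(\widehat K_k\phi)\lesssim\delta^2$. Both sides of eq.~\eqref{eq:coer1} are continuous in the graph norm of $B$. We may therefore assume that $\phi$ has finitely many components, all in $\mathcal C$.

\emph{Step 1: the off-diagonal part.} We compute $\ip\phi{N_1L_k\phi}+\ip{L_k\phi}{N_1\phi}$, treating the three terms of $L_k$ in turn.

For $x\ne0$ we have $\nabla_e(v_x-v_0)=-gs_e(1+\delta_{x,e})$. Also $\nabla_e(\widehat V\alpha)=(\nabla_e\widehat V)\alpha+(\widehat V\circ T_e)\nabla_e\alpha$. So $\im\widehat V$ contributes
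\[
\sum_e\E\Big(s_e^2\big(|\alpha|^2+|\alpha(e)|^2\big)\Big)+O(a\delta),
\]
and the sum here is at least $a^2$.

By eqs.~\eqref{eq:block} and \eqref{eq:shift}, $\norm{I\widehat K_k\phi}\lesssim a+b+\delta$. Also $\norm{\nabla_e\widehat K_k\phi}\lesssim\delta$. So $\im\widehat K_k$ contributes $O(\delta(a+b+\delta))$.

The contribution of $B$ is $\im/g$ times the sum over $e$ of
\[
\ip{s_eB\alpha}{\nabla_e\alpha}+\ip{s_e\alpha}{B\nabla_e\alpha}+\ip{s_e\alpha}{(B\alpha)\circ T_e-B(\alpha\circ T_e)} .
\]
For all but finitely many moves $T$, the maps $T$ and $T_e$ commute and $c_T^*\circ T_e=c_T^*$. For each of the remaining moves, telescoping and eq.~\eqref{eq:FE} show that $\alpha\circ T\circ T_e-\alpha\circ T_e$ and $\alpha\circ T_e\circ T-\alpha\circ T_e$ have norm $O(\delta)$. Moreover $A$ commutes with $T_e$. It follows that
\[
\norm{(B\alpha)\circ T_e-B(\alpha\circ T_e)}\lesssim\delta,\qquad\D(\alpha\circ T_e)\lesssim\delta^2 .
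\]
In particular $\tn{\nabla_e\alpha}\lesssim\delta$. By Lemma \ref{lem:product}, $B$ contributes $O(\delta(a+\delta))$. Taking real parts,
\begin{equation}\label{eq:step1}
\Re\ip{(N_1+N_1^\dagger)\phi}{L_k\phi}\ge a^2-C\delta(a+b+\delta).
\end{equation}

\emph{Step 2: the gradient.} By eq.~\eqref{eq:block}, for $\zeta\in Z$,
\[
(L_k\phi)(\zeta)=\im h(\zeta)\beta_\zeta+B\alpha(\zeta)+\im\big((\widehat K_k+\widehat V)\alpha\big)(\zeta),\qquad
(L_k\phi)(0)=Bf+\im(\widehat K_k\alpha)(0).
\]
Since $B$ commutes with shifts, the gradient of $Bf$ is $B\beta$. The terms containing $\widehat K_k\alpha$ or $\widehat V\alpha$, and their gradients, are bounded pointwise by a constant times a finite sum of shifts of $|\alpha|$. By eq.~\eqref{eq:shift}, their products with $I$ have norm $O(a+\delta)$. Hence
\begin{multline*}
\ip\phi{N_2L_k\phi}+\ip{L_k\phi}{N_2\phi}=\sum_\zeta|h(\zeta)|^2\norm{I\beta_\zeta}^2+O\big((a+b)(a+\delta)\big)\\
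-\im\sum_\zeta\overline{h(\zeta)}\,\big(\ip{I\beta_\zeta}{B\alpha(\zeta)}+\ip{IB\beta_\zeta}{\alpha(\zeta)}\big).
\end{multline*}
By Lemma \ref{lem:product} with $s=I$, the last sum is $O((b+\delta)(a+\delta))$. Young's inequality now gives, for some $c>0$,
\begin{equation}\label{eq:step2}
\Re\ip{(N_2+N_2^\dagger)\phi}{L_k\phi}\ge cb^2-C(a^2+\delta^2).
\end{equation}

\emph{Step 3: conclusion.} Add a large multiple of eq.~\eqref{eq:step1} to eq.~\eqref{eq:step2}, and use Young's inequality again. We obtain a fixed positive linear combination $Q_k'$ of $N_1+N_1^\dagger$ and $N_2+N_2^\dagger$ such that
\[
a^2+b^2\le\Re\ip{Q'_k\phi}{L_k\phi}+C\delta^2 .
\]
By part 2 of Lemma \ref{lem:voids}, $[\phi]_k^2\le C_1(a^2+b^2+\delta^2)$. By eq.~\eqref{eq:dirichlet}, $\delta^2\lesssim\Re\ip\phi{L_k\phi}$. So eq.~\eqref{eq:coer1} holds with $Q_k=C_1Q_k'$ and every sufficiently large $\Lambda$. We take $\Lambda\ge2\sup_k\norm{Q_k}$. Since $w=1$ on $\{\ell=1\}$, eq.~\eqref{eq:Nbounds} gives $\norm{Q_k\phi}\lesssim[\phi]_k$.

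Passing from $L_k$ to $L_k^\dagger$ reverses the signs of $\im\widehat K_k$ and $\im\widehat V$ and replaces $B$ by $B^\dagger$. The main terms in Steps 1 and 2 change sign, and the error estimates are the same. Choosing the constants large enough for both cases gives eq.~\eqref{eq:coer2}.
\end{proof}

\end{document}
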